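# Long arithmetic progressions in sumsets: Bounds independent of the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $lA$ be the set of sums of $l$ elements of $A\subset\{1,\dots,n\}$, and $l^*A$ the set of sums of $l$ distinct elements. Szemerédi and Vu showed that if $l^d|A|\ge C_dn$, then $lA$ contains an arithmetic progression of length $c_dl|A|^{1/d}$. We remove the dependence on $d$ in a wide range: if $l^d|A|\ge n$, then $hA$ contains a progression of length $L=l|A|^{1/d}$ whenever
$$h\ge C\min\{l+d^8,\ l\log L/\log l\},$$
with $C$ absolute. We deduce a similar result for distinct summands.

## 1. Overview

Repeated addition creates structure, and a basic measure of this structure is the length of the longest arithmetic progression. Write $[n]=\{1,\dots,n\}$. Let $f(m,l,n)$ be the largest $L$ such that $lA$ contains a progression of length $L$ for every $A\subset[n]$ of size $m$. Define $f^*(m,l,n)$ in the same way for $l^*A$.

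Szemerédi and Vu [SV] found the order of these functions, away from a sequence of thresholds, when $l^dm\ge n$ for a *fixed* integer $d$. The parameter $d$ is the dimension of the extremal example. For a set of size $\sqrt n$, say, their theorem requires $l$ to be a power of $n$.

We allow $d$ to be arbitrary. Up to a constant factor in the number of summands, we determine $f$ in two ranges:

- all $m$ and all $l\ge\log^8n$, with an absolute constant;
- all $m\le n^{1-\epsilon}$ and all $l$, with a constant $O(1/\epsilon)$.

For example, if $|A|\ge n^\theta$, then $lA$ contains a progression of length $c_\theta l^{1/(1-\theta)}$ even when $l$ is fixed and $n\to\infty$. This order is best possible. The case where $l<\log^8n$ and $m=n^{1-o(1)}$ simultaneously is not fully resolved (see subsection 3.4).

The paper is arranged as follows.

- Section 2 quotes three results from algebraic geometry. They are used only in Section 5.
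- Section 3 reviews earlier work, recalls the extremal construction and states the main theorem.
- Section 4 shows, by an elementary argument, that sumsets without long progressions grow at the optimal rate.
- Section 5 proves a covering theorem for convex bodies.
- Section 6 combines these tools to prove the main theorem.
- Section 7 treats distinct summands.

Logarithms are natural. A progression of length $L$ has nonzero difference and at least $L$ terms. We write $r\cdot B=\{rb:b\in B\}$. For a convex body $P$, the notation $tP$ means the dilate. We often use that $hA$ contains a translate of $h'A$ when $h'\le h$.

## 2. Theorems on singularities

Let $V=(\overline{\mathbb Q}^{\times})^s$, with coordinates $x_1,\dots,x_s$. Let $\mathfrak m$ be the ideal of the point $o=(1,\dots,1)$. A prime divisor $E$ on a smooth proper birational model over $V$ has a valuation $\operatorname{ord}_E$, a *centre* (its image in $V$), and a log discrepancy $a(E)=1+\operatorname{ord}_E(\text{Jacobian})$.

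Let $\mathfrak a=\prod\mathfrak a_i^{c_i}$ be a formal product of nonzero ideals with exponents $c_i\ge0$. A function stands for the ideal it generates. We call $\mathfrak a$ *log canonical* (lc) at $o$ if $\operatorname{ord}_E\mathfrak a\le a(E)$ for every $E$ whose centre contains $o$. The centres of the divisors giving equality are then the *lc centres* through $o$. We count $V$ itself as an lc centre.

The lc condition can be tested on finitely many divisors of a log resolution. It is therefore given by finitely many non-strict rational linear inequalities in the $c_i$. The multiplier ideal $\mathcal J(\mathfrak a)$ vanishes exactly on the centres of those $E$ with $\operatorname{ord}_E\mathfrak a\ge a(E)$.

**Theorem 2.1** (Kawamata [Ka], Helmke [He]; see also [HW]). *Let $D$ be a product of functions with positive rational exponents which is lc at $o$. Then one lc centre $Z$ through $o$ is contained in all the others, and $\operatorname{mult}_oZ\le2^s$.*

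**Theorem 2.2** (Takagi [Ta], Jow and Miller [JM]). *For nonzero ideals $\mathfrak a,\mathfrak b$, a product $\mathfrak c$ with rational exponents, and rational $c>0$,*
$$\mathcal J(\mathfrak c(\mathfrak a+\mathfrak b)^c)=\sum_{0\le\lambda\le c}\mathcal J(\mathfrak c\,\mathfrak a^\lambda\mathfrak b^{c-\lambda}).$$

Consequently, if $\mathfrak c(\mathfrak a+\mathfrak b)^c$ is lc at $o$, then so is $\mathfrak c\,\mathfrak a^\lambda\mathfrak b^{c-\lambda}$ for some $\lambda\in[0,c]$. To see this, multiply all exponents by $1-1/j$. The left side then does not vanish at $o$, so some term on the right does not. Now let $j\to\infty$ along a subsequence.

For a power $q$ of the characteristic, $I^{[q]}$ denotes the ideal generated by the $q$th powers of the elements of $I$.

**Theorem 2.3** (Hara and Yoshida [HY], with test ideals described as in [BMS]). *Fix a nonzero ideal $\mathfrak a$ of $\mathbb Q[x_1^{\pm1},\dots,x_s^{\pm1}]$ and a rational $c>0$. Modulo any sufficiently large prime $p$, the ideal $\mathcal J(\mathfrak a^c)$ reduces to the smallest ideal $I$ such that $\mathfrak a^{\lceil cq\rceil}\subset I^{[q]}$ for all $q=p,p^2,\dots$.*

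## 3. Long progressions in $lA$

### 3.1. Earlier results

Sárközy [Sa] proved that $l|A|\ge Cn$ forces a progression of length $cl|A|$ in $lA$, and Lev [Le] sharpened the constants. This is the case $d=1$ of the following theorem.

**Theorem 3.1** ([SV, Theorem 3.8]). *For each positive integer $d$ there are $C_d,c_d>0$ such that, if $A\subset[n]$ and $l^d|A|\ge C_dn$, then $lA$ contains a progression of length $c_dl|A|^{1/d}$.*

Tao and Vu [TV, Theorem 1.21] extended this to all abelian groups, with a threshold constant that is triply exponential in $d$. Conlon, Fox and Pham [CFP] obtained homogeneous versions, again for bounded $d$.

With few summands much less is known. For $|A|\ge n^\theta$, Croot, Ruzsa and Schoen [CRS] found progressions of length of order $1/(1-\theta)$ in $2A$. For a set of density $\alpha$ in a finite abelian group, Fei [Fe] and Hosseini, Kelley and Lovett [HKL] found a Bohr set of rank $O(\log^3(2/\alpha))$ in $2A-2A$. This gives no nontrivial progression when $\alpha=n^{-\epsilon}$.

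### 3.2. The construction

Fix $2\le m\le n$. For $l\ge2$, let $d(l)$ be the least positive integer $d$ with $l^dm\ge n$, and put
$$F(l)=l\,m^{1/d(l)}.$$
This function is increasing. The box construction of [SV], written with digits, gives an upper bound that is uniform in $d$.

**Claim 3.2.** *For every $l\ge1$ we have $f(m,l,n)\le F(8l)$.*

**Proof of Claim 3.2.** Let $d=d(8l)$. If $d=1$, take $A=[m]$. Otherwise $(8l)^{d-1}m<n$. Put $T=\lceil m^{1/d}\rceil$ and $b=2lT$. Let $A$ consist of $m$ of the numbers $1+\sum_{i=0}^{d-1}y_ib^i$ with $0\le y_i<T$. They are at most
$$Tb^{d-1}\le2^dm(2l)^{d-1}\le(8l)^{d-1}m<n.$$
The base $b$ digits of the elements of $lA-l$ are at most $l(T-1)<b/2$, so two such elements add without carries. Along a progression, each digit therefore moves by a constant step. The length is at most $l(T-1)+1\le F(8l)$. ∎

### 3.3. Constants that do not depend on $d$

**Theorem 3.3.** *There is an absolute constant $C$ with the following property. Let $n,d\ge1$ and $l\ge2$ be integers. Let $A\subset[n]$ satisfy $|A|\ge2$ and $l^d|A|\ge n$, and put $L=l|A|^{1/d}$. Then $hA$ contains an arithmetic progression of length $L$ if either*

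*(a) $h\ge C(l+d^8)$, or*

*(b) $h\ge Cl\log L/\log l$.*

Part (a) contains Theorem 3.1. It shows that for $l\ge Kd^8$ one may take $C_d=K^d$ and $c_d=1/K$, where $K$ is absolute.

We have $d(l)\le1+\log_2n$. If $m\le n^{1-\epsilon}$, we also have
$$\frac{\log F(l)}{\log l}\le1+\frac{\log m}{\log(n/m)}\le\frac1\epsilon.$$
So the theorem matches Claim 3.2 in both of the ranges announced in the Overview.

**Corollary 3.4.** *There is an absolute integer $C$ such that, for $2\le m\le n$ and $l\ge2$,*
$$f(m,Cl,n)\ge F(l)\ \text{ if } l\ge\log^8n,\qquad f(m,\lceil C/\epsilon\rceil l,n)\ge F(l)\ \text{ if } m\le n^{1-\epsilon}.$$

For small $l$ the jumps of $F$ merge into a single power law.

**Corollary 3.5.** *Fix $0<\theta<1$. For large $n$, $m=\lceil n^\theta\rceil$ and $1\le l\le e^{\sqrt{\log n}}$,*
$$f(m,l,n)=\Theta_\theta\big(l^{1/(1-\theta)}\big).$$

**Proof of Corollary 3.5.** Let $2\le l\le8e^{\sqrt{\log n}}$ and $\delta=\log(n/m)/\log l$, so that $d(l)=\lceil\delta\rceil$. Then $lm^{1/\delta}=\Theta_\theta(l^{1/(1-\theta)})$, and
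$$0\le\log\big(lm^{1/\delta}/F(l)\big)\le\delta^{-2}\log m=O_\theta(1).$$
Now apply Claim 3.2 and Corollary 3.4. The lower bound is trivial for bounded $l$. ∎

### 3.4. What remains

**Question.** *Does Theorem 3.3 hold whenever $h\ge Cl$?*

The theorem answers this when $l\ge d^8$, and when $L$ is at most a fixed power of $l$. We have not settled it in general. The case $l=2$ would put a progression of length $n^{1/\lceil\log_2(1/\alpha)\rceil}$ in a bounded sumset of any set of density $\alpha<1$. An exponent of this order is what the polynomial Bogolyubov conjecture predicts, and it lies beyond [Fe, HKL].

We also do not address the versions of Theorem 3.1 for generalized progressions or for sums of different sets [SV, Theorems 3.12 and 5.1].

## 4. Growth of sumsets

In this section $A$ is a finite nonempty subset of a torsion-free abelian group.

Call $A$ *$(T,u)$-divisible* if there are $x\ne0$ and integers $t\ge T$ and $1\le u'\le u$ such that $tx\in A-A$ and $u'A$ contains a translate of $\{0,x,\dots,(t-1)x\}$. In that case $lA$ contains a translate of $\{0,tx,\dots,ltx\}$. Hence $(u'+l)A$ contains a progression of length $lT$.

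### 4.1. Geometric chains

Applying the pigeonhole principle to tuples is an idea from [CRS]. We use it to find a geometric progression of differences.

**Lemma 4.1.** *Let $b,k\ge1$ and $r\ge2$ be integers with $r^k\ge T$. If $A$ is not $(T,krb)$-divisible, then*
$$|(r+1)bA|\ge|A|^{1/k}|bA|.$$
*If moreover $k=1$, then $|(rb+1)A|\ge|A||bA|$.*

**Proof of Lemma 4.1.** Put $B=bA$. On $B^k\times A$ consider the map
$$(y_0,\dots,y_k)\mapsto(y_1+ry_0,\ \dots,\ y_k+ry_{k-1}).$$
Suppose two tuples have the same image. Their difference is $(x,-rx,\dots,(-r)^kx)$ for some $x\ne0$. Then $r^kx\in A-A$, and $B$ contains a translate of $\{0,r^ix\}$ for each $i<k$. By expansion in base $r$, the set $k(r-1)B$ contains a translate of $\{0,x,\dots,(r^k-1)x\}$. This contradicts the hypothesis.

The map is therefore injective, and
$$|A||B|^k\le|B+r\cdot B|^{k-1}|A+r\cdot B|.$$
Both claims follow, since $B+r\cdot B\subset(r+1)bA$ and $A+r\cdot B\subset(rb+1)A$. ∎

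### 4.2. The growth lemma

Long chains use many summands. We therefore apply them first, while $b$ is still small.

**Lemma 4.2.** *Let $l,T\ge2$ be integers and $u=32l(1+\log T/\log l)$. If $A$ is not $(T,u)$-divisible, then*
$$|20lA|\ge l^{\log|A|/\log T}|A|.$$

**Proof of Lemma 4.2.** Put $\tau_i=T^{2^{-i}}$. Let $i_0\ge0$ be the largest index with $\tau_{i_0}\ge2$, so that $\tau_{i_0}<4$. Let $\sigma$ be the least multiple of $2^{-i_0}$ with $T^\sigma\ge l$. Then $T^\sigma<4l$. Write
$$\sigma=j+\sum_{i\in I}2^{-i},\qquad j\in\mathbb Z_{\ge0},\quad I\subset\{1,\dots,i_0\}.$$

Start with $b=1$ and run through $i\in I$ in decreasing order. At step $i$, apply Lemma 4.1 with $k=2^i$ and $r=\lceil\tau_i\rceil$, and replace $b$ by $(r+1)b$. We must check that $krb\le u$. We have $r+1\le\tau_i(1+2/\tau_i)$ and
$$\prod_{i=1}^{i_0}(1+2/\tau_i)\le\prod_{v\ge0}(1+2^{1-2^v})<4.$$
So the new value of $b$ is at most $4\prod_{i'\in I,\,i'\ge i}\tau_{i'}\le4\min(\tau_i^2,4l)$. For $\tau\ge2$, the function $\min(\tau^2,4l)/\log\tau$ is largest at $\tau^2=4l$. Since $k=\log T/\log\tau_i$, we get
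$$krb\le4\log T\cdot\frac{8l}{\log(4l)}\le u.$$
After these steps, $b\le4T^{\sigma-j}$ and $|bA|\ge|A|^{1+\sigma-j}$.

Next apply the lemma $j$ times with $k=1$ and $r=T$, replacing $b$ by $Tb+1$ each time. Each step multiplies $b+1$ by at most $T$. Thus $b$ stays below $5T^\sigma<20l$, and every application is legitimate. Finally $|20lA|\ge|A|^{1+\sigma}$, and $\sigma\ge\log l/\log T$. ∎

**Corollary 4.3.** *Let $|A|\ge2$, $l\ge2$, and let $D>0$ be real. If $|20lA|<l^D|A|$, then $hA$ contains a progression of length $L=l|A|^{1/D}$ for all $h\ge34l\log L/\log l$.*

**Proof of Corollary 4.3.** Let $T=\lfloor|A|^{1/D}\rfloor$, so that $2lT\ge L$. If $T=1$, two elements of $A$ already give a progression of length $2l$ in $2lA$. Otherwise $\log|A|/\log T\ge D$. By Lemma 4.2, $A$ is $(T,32l\log L/\log l)$-divisible. Adding $2l$ further summands gives a progression of length $2lT$. ∎

## 5. Convex bodies and rational subspaces

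For a rational subspace $W\subset\mathbb R^s$, write $K/W$ for the image of $K$ in $\mathbb R^s/W$. We normalize volume so that the image of $\mathbb Z^s$ has covolume one. In dimension zero, a point has volume one.

**Theorem 5.1.** *For every convex body $K\subset\mathbb R^s$ there is a rational subspace $W$ such that $2K+\mathbb Z^s$ contains a translate of $W$ and $\operatorname{Vol}(K/W)\le(2e)^s$.*

This is related to the subspace flatness problem of Kannan and Lovász [KL], in which all of $\mathbb R^s$ must be covered and a factor $\log s$ is unavoidable. Polylogarithmic bounds for that problem appear in [RR, LRR], and the logarithmic bound is the subject of [Fl]. Iterating Theorem 5.1 also gives that bound. We claim no priority for this consequence, and we have not compared our argument with the proof in [Fl]. For our purpose it is essential that covering only $W$ costs a constant.

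The idea of applying positivity of line bundles to lattice points is not ours; see for instance [AI]. Subsection 5.2 is Helmke's induction [He] from the study of Fujita's conjecture. It produces a subvariety $Z\subset V$, which need not be a subtorus. In subsection 5.3 we pass to characteristic $p$ to turn $Z$ into a covered subspace.

Translate $K$ so that $0$ is an interior point. Let $S_N$ be the space of Laurent polynomials over $\mathbb Q$ with exponents in $NK$. Then $S_NS_{N'}\subset S_{N+N'}$.

### 5.1. The subspace attached to a subvariety

Let $Z\subset V$ be irreducible of dimension $k$. Choose a smooth projective model $Z'$ of $Z$ on which the zeros and poles of $x_1,\dots,x_s$ lie in a simple normal crossing divisor. At any closed point $z\in Z'$ there are local coordinates $t_1,\dots,t_k$ and a homomorphism $v:\mathbb Z^s\to\mathbb Z^k$ such that
$$x^u=(\text{unit at }z)\cdot t^{v(u)}\qquad(u\in\mathbb Z^s).\tag{1}$$

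We can choose $z$ so that $v$ has rank $k$. Indeed, say $x_1,\dots,x_k$ are algebraically independent on $Z$. Extend the lexicographic monomial valuation in these variables to the function field of $Z$, and take $z$ in the centre of the extension. Units at $z$ have value zero, while $x_1,\dots,x_k$ have independent values. By (1), their exponent vectors are independent.

Fix such a $z$, and let $W$ be the real span of $\ker v$. For $Z=V$ we get $W=0$, and for $k=0$ we get $W=\mathbb R^s$.

Monomials with different values of $v$ have different leading exponents at $z$, so they are linearly independent on $Z$. Some dilate $N_0K$ contains a fundamental domain for $\ker v$ in $W$. Hence every lattice point of $(N-N_0)K/W$ lifts to a lattice point of $NK$. As $N\to\infty$, it follows that
$$\dim(S_N|_Z)\ge(\operatorname{Vol}(K/W)-o(1))N^k.\tag{2}$$

### 5.2. Cutting down the centre

Consider products $D=\prod g_i^{c_i}$, with $0\ne g_i\in S_{N_i}$ and rational $c_i>0$, which are lc at $o$. Let $b(D)$ be the largest $b$ such that $D\mathfrak m^b$ is lc at $o$. Call $D$ *admissible* if
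$$b(D)+s\sum c_iN_i\le s.$$
The empty product is admissible, since it has $b=s$.

Choose an admissible $D$ whose smallest lc centre $Z$ has the least possible dimension $k$. By uniqueness, $Z$ is defined over $\mathbb Q$. Let $\mathfrak p$ be its ideal and $W$ the subspace attached to it.

**Claim 5.2.** $\operatorname{Vol}(K/W)\le(2e)^s$.

**Proof of Claim 5.2.** Suppose not. Then $k\ge1$. By Theorem 2.1 and the inequality $s^k/k!\le e^s$,
$$\dim\mathcal O_Z/\mathfrak m^{sN}\mathcal O_Z=(\operatorname{mult}_oZ+o(1))\frac{(sN)^k}{k!}\le((2e)^s+o(1))N^k.$$
Comparing with (2), for large $N$ we find $g\in S_N$ with $g\in\mathfrak p+\mathfrak m^{sN}$ and $g\notin\mathfrak p$.

Let $c$ be the largest number such that $D'=Dg^c$ is lc at $o$. It is finite because $g(o)=0$, and it is rational. It is positive because every lc centre of $D$ through $o$ contains $Z$, and so does not lie in $\{g=0\}$. The product $D'$ still has $Z$ as an lc centre, and it has another one inside $\{g=0\}$. Its smallest centre therefore has dimension less than $k$.

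Put $b'=b(D')$. Since $g\in\mathfrak p+\mathfrak m^{sN}$, the product $D\mathfrak m^{b'}(\mathfrak p+\mathfrak m^{sN})^c$ is lc at $o$. If $Z\ne V$, Theorem 2.2 gives $\lambda\in[0,c]$ such that
$$D\,\mathfrak p^\lambda\,\mathfrak m^{b'+sN(c-\lambda)}$$
is lc at $o$. As $Z$ is an lc centre of $D$, we must have $\lambda=0$. Thus $b(D)\ge b'+scN$. If $Z=V$, then $\mathfrak p=0$ and the same inequality is immediate. So $D'$ is admissible, contradicting the choice of $D$. ∎

### 5.3. Proof of Theorem 5.1

It remains to cover a translate of $W$. This is trivial if $Z=V$, so assume $Z\neq V$.

Since $\sum c_iN_i\le1$, we may write $D=G^{1/N}$ with $G\in S_N$. There is a divisor $E$ with centre $Z$ and $\operatorname{ord}_EG=Na(E)$. Fix an integer $B$ and generators of $\mathfrak p$ lying in $S_B$. The ideal $\mathfrak a=G^{2B}\mathfrak p^N$ has $\operatorname{ord}_E\mathfrak a>2BNa(E)$. We can therefore choose positive rationals $c,c'$ with $2Bc<c'<1/N$ and
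$$\mathcal J(\mathfrak a^c)\subset\mathfrak p,\qquad\mathcal J(G^{c'})\not\subset\mathfrak m.$$

*Reduction modulo $p$.* Reduce all these data to $\overline{\mathbb F}_p$, where $p$ is a large prime. Then $\mathfrak p$ stays prime, $Z'$ stays a smooth model of $Z$ with local coordinates $t_i$ at $z$, and (1) holds with the same $v$. We may also assume that $p$ does not divide the index of $v(\mathbb Z^s)$ in $\mathbb Z^k$.

Put $j=\lceil cp\rceil$, so that $2Bj\le c'p$. Theorem 2.3 gives
$$G^{2Bj}\mathfrak p^{Nj}\subset\mathfrak p^{[p]}.$$
On the other hand, $G^{2Bj}\notin\mathfrak m^{[p]}$. Otherwise $G^{\lceil c'q\rceil}\in\mathfrak m^{[q]}$ for all $q$, and Theorem 2.3 would put $\mathcal J(G^{c'})$ inside $\mathfrak m$. In particular $G^{2Bj}\notin\mathfrak p^{[p]}$.

Multiply $G^{2Bj}$ by generators of $\mathfrak p$ for as long as the product can be kept outside $\mathfrak p^{[p]}$. After fewer than $Nj$ multiplications we reach a Laurent polynomial $Q$ with
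$$Q\notin\mathfrak p^{[p]},\qquad Q\mathfrak p\subset\mathfrak p^{[p]}.\tag{3}$$
Its exponents lie in $3BNjK$. This is contained in $2pK$ for large $p$, because $3BNc<3/2$.

*The exponents of $Q$ modulo $p$.* Call an additive map $\phi$ *$p^{-1}$-linear* if $\phi(y^py')=y\phi(y')$. An example is
$$\Phi\Big(\sum a_ux^u\Big)=\sum a_{pu}^{1/p}x^u.$$
We have $\Phi(\mathfrak p^{[p]})\subset\mathfrak p$ and $Q=\sum_{u\in\{0,\dots,p-1\}^s}\Phi(Qx^{-u})^px^u$. By (3), the map $y\mapsto\Phi(Qy)$ therefore induces a nonzero $p^{-1}$-linear map $\phi$ on $\mathcal O_Z$. Extend it to the function field $\mathbb K$ of $Z$ by $\phi(y/y')=\phi(yy'^{\,p-1})/y'$.

The monomials $t^a$ with $a\in\{0,\dots,p-1\}^k$ form a basis of $\mathbb K$ over $\mathbb K^p$. Define $\Psi(\sum_ay_a^pt^a)=y_0$. The dual of the finite extension $\mathbb K/\mathbb K^p$ is one-dimensional over $\mathbb K$. Hence $\phi(y)=\Psi(\omega y)$ for some $\omega\in\mathbb K^\times$.

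Let $\nu:\mathbb K^\times\to\mathbb Z^k$ be the valuation given by the lexicographically least exponent of power series in $t$. The nonzero terms $y_a^pt^a$ have values in distinct classes modulo $p$. So $\nu(y)\in p\mathbb Z^k$ implies $\Psi(y)\ne0$. Also $\nu(x^u)=v(u)$, by (1).

Choose $u_p\in\mathbb Z^s$ with $v(u_p)+\nu(\omega)\in p\mathbb Z^k$. For every $u\in u_p+\ker v$ we get $\phi(x^u)\ne0$, and hence $\Phi(Qx^u)\ne0$. Thus $Q$ has an exponent congruent to $-u$ modulo $p$. Dividing by $p$, we obtain
$$-\frac{u_p}p+\frac1p\ker v\subset2K+\mathbb Z^s.$$
Let $p\to\infty$ along a sequence on which $u_p/p$ converges modulo $\mathbb Z^s$. The set $2K+\mathbb Z^s$ is closed, so it contains a translate of $W$. Together with Claim 5.2, this proves the theorem. ∎

## 6. Proof of Theorem 3.3

We first realize half of $A$ as a set of lattice points whose convex hull is filled by sums of elements of $A$. Theorem 5.1 then lets us pass to a quotient lattice in which this hull has small volume. If there is no long progression, Lemma 4.2 says that the volume is large. Two rounds of this give a contradiction.

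Assume in the first three subsections that $|A|\ge4$.

**Definition.** A *lift* of $A$ of *rank* $s$ and *cost* $u$ consists of a homomorphism $\pi:\mathbb Z^s\to\mathbb Z$ and a finite set $X\subset\mathbb Z^s$, with full-dimensional convex hull $P$, such that:

1. $|X|\ge|A|/2$, and $\pi$ maps $X$ injectively into a translate of $A$;
2. for every $w\in\mathbb R^s$ and every integer $t\ge1$, the set $(t+u)A$ contains a translate of $\pi((w+tP)\cap\mathbb Z^s)$.

### 6.1. Finding a lift

This step is Bogolyubov's method, with dissociated sets as in Chang [Ch] and a regular radius as in Bourgain [Bo].

**Lemma 6.1.** *There is an absolute $C_0$ such that, for every integer $R\ge C_0\log(2n/|A|)$, the set $A$ has a lift of rank at most $R$ and cost $O(R^7)$.*

**Proof of Lemma 6.1.** Put $\delta=10^{-4}R^{-3}$, $q=10^9R^7$ and $N=4qn$. For large $C_0$ we have $2N/|A|<2^{R-1}$.

Let $\mu$ be the uniform measure on $A$. For a character $\gamma$ of $\mathbb Z/N\mathbb Z$, put $\hat\mu(\gamma)=\mathbb E_{a\in A}\gamma(a)$ and
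$$\|\gamma\|^2=\mathbb E_{a,a'\in A}|\gamma(a-a')-1|^2=2-2|\hat\mu(\gamma)|^2.$$
Then $\|\gamma\gamma'\|\le\|\gamma\|+\|\gamma'\|$ and $\sum_\gamma|\hat\mu(\gamma)|^2=N/|A|$.

Let $\Gamma=\{\gamma:\|\gamma\|\le\delta\}$. Take a maximal family $\gamma_1,\dots,\gamma_r\in\Gamma$ with distinct subset products. Every member of $\Gamma$ is a product of the $\gamma_i$ with exponents in $\{0,\pm1\}$. A product of at most $R$ members of $\Gamma$ has $|\hat\mu|^2\ge1/2$, and fewer than $2^{R-1}$ characters have this property. So $r\le R-2$.

Let $\theta_i\in\mathbb R$ represent the frequency of $\gamma_i$ modulo $1$. Consider the lattice
$$\Lambda=\{(x/N,\ \theta_1x+z_1,\dots,\theta_rx+z_r):x,z_i\in\mathbb Z\},$$
and let $\pi$ send the displayed point to $x$. Write $\Lambda(\rho)$ for the set of lattice points of $\ell^1$ norm at most $\rho$.

*Short vectors give sums.* Let $\nu=\mu^{*q}$, which is supported on $qA\subset[N/4]$. Let $y\in\Lambda(1/100)$ and $x=\pi(y)$. Then $|x|\le N/100$, and $|\gamma(x)-1|\le0.07$ for $\gamma\in\Gamma$. There is no wrap-around modulo $N$, so Parseval's identity and $\|\nu\|_2^2\ge1/N$ give
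$$\sum_{z\in\mathbb Z}(\nu(z+x)-\nu(z))^2\le0.07^2\|\nu\|_2^2+\frac4{|A|}e^{-(q-1)\delta^2/2}\le\frac{\|\nu\|_2^2}{100}.\tag{4}$$

The usual packing bound gives $|\Lambda(1/100)|\le5^R|\Lambda(1/200)|$. Split the interval $[1/200,1/100]$ into $3R$ steps of length $\eta=1/(600R)$. We find $\rho\le1/100$ with $|\Lambda(\rho-\eta)|\ge|\Lambda(\rho)|/2$.

The left side of (4) is at least the sum of $\nu(z)^2$ over those $z$ with $z+x\notin qA$. Averaging over $y\in\Lambda(\rho)$, we find $z$ such that $z+\pi(y)\in qA$ for at least $99\%$ of these $y$. For any $y_0\in\Lambda(\eta)$, some $y\in\Lambda(\rho-\eta)$ is then such that both $y$ and $y_0-y$ have this property. Therefore
$$2z+\pi(\Lambda(\eta))\subset2qA.\tag{5}$$

*The set $X$.* Choose $a_0\in A$ with $\mathbb E_a\sum_i|\gamma_i(a-a_0)-1|\le r\delta$. The distance from $\theta_ix$ to $\mathbb Z$ is at most $|\gamma_i(x)-1|/4$, and $n/N\le\delta$. By Markov's inequality, for at least half of the $a\in A$ the number $a-a_0$ has a preimage in $\Lambda(R\delta)$. Let $X$ consist of one such preimage for each of these $a$, with $0$ chosen for $a_0$. Identify $\Lambda\cap\operatorname{span}X$ with $\mathbb Z^s$, where $s\le R-1$. Property 1 holds.

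Since $0\in X$, the body $sP$ contains a parallelepiped spanned by $s$ independent lattice vectors. So $w+tP$ lies in a lattice translate of $(t+s)P$. By Carathéodory's theorem, a lattice point of $(t+s)P$ has the form $\sum_{x\in X}\lambda_xx$, where $\lambda_x\ge0$, $\sum\lambda_x=t+s$, and at most $R$ coefficients are nonzero. Rounding the coefficients down leaves a remainder in $\Lambda(R^2\delta)\subset\Lambda(\eta)$. By (5), the image of the point lies in
$$(t+s)(A-a_0)+2qA-2z.$$
This is property 2 with $u=2q+s$. ∎

### 6.2. Rank reduction

In [SV, TV] the rank is lowered one unit at a time. Theorem 5.1 removes many dimensions at once.

**Lemma 6.2.** *Suppose $A$ has a lift of rank $s$ and cost $u$, and let $t\ge1$ be an integer. Then $A$ has a lift of some rank $s'\le s$ and cost $u+2t$ whose polytope $P'$ satisfies*
$$t^{s'-1}\operatorname{Vol}(P')\le(4e)^sn.$$

**Proof of Lemma 6.2.** Extend $\pi$ linearly, and let $U$ be its kernel, which is a hyperplane. Let $K$ be the section of $P$ over the midpoint of the interval $\pi(P)$, translated into $U$. Apply Theorem 5.1 to $tK$ and the lattice $\Lambda_0=U\cap\mathbb Z^s$. (If $s=1$, take $W=0$.) We get a rational subspace $W\subset U$ and a vector $w_0$ with
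$$W\subset w_0+2tP+\Lambda_0,\qquad\operatorname{Vol}(tK/W)\le(2e)^s.$$

Pass to the quotient by $W$, of dimension $s'$. The map $\pi$ descends to it, and property 1 is preserved. A lattice point of $(w+t'P)/W$ has a lattice preimage in
$$w+t'P+W\subset w+w_0+(t'+2t)P+\Lambda_0.$$
Since $\pi$ vanishes on $\Lambda_0$, property 2 holds with cost $u+2t$.

The middle section of $P'=P/W$ is a translate of $K/W$. Any parallel section can be mapped into it by a homothety of ratio at least $1/2$, centred at a point of $P'$ over the far end of $\pi(P)$. The interval $\pi(P)$ has length less than $n$. Hence $\operatorname{Vol}(P')\le2^sn\operatorname{Vol}(K/W)$, and the bound follows. ∎

### 6.3. A lower bound for the volume

**Lemma 6.3.** *Consider a lift of rank $s$ and cost $u$. Let $T\ge2$ be an integer with $|X|>T^d$. Then either $(l+u)A$ contains a progression of length $lT$, or*
$$s\ge d+1\quad\text{and}\quad\operatorname{Vol}(P)\ge\frac{s^d|X|}{(21s)^s}.$$

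**Proof of Lemma 6.3.** Suppose $y-y'=jx$ for distinct $y,y'\in X$, some $x\in\mathbb Z^s$ and some integer $j\ge T$. Then $\pi(x)\ne0$, and $lP$ contains $ly'+ix$ for $0\le i\le lj$. Property 2 gives the progression.

Otherwise $X$ injects into $(\mathbb Z/T\mathbb Z)^s$, so $s\ge d+1$. (This observation is due to Rabinowitz [Ra].) Moreover, $X$ is not $(T,u')$-divisible for any $u'$. Lemma 4.2, with $s$ in place of $l$, gives $|20sX|\ge s^d|X|$.

The body $sP$ contains a lattice parallelepiped, and hence a fundamental domain $\Omega$ of $\mathbb Z^s$. The translates of $\Omega$ by the points of $20sX$ are disjoint and lie in $21sP$. So $\operatorname{Vol}(21sP)\ge s^d|X|$. ∎

### 6.4. Proof of part (a)

Let $m=|A|$. If $m^{1/d}<8$, two elements of $A$ give the required progression in $8lA$. Otherwise put $T=\lfloor m^{1/d}/4\rfloor$. Then $T\ge2$, $8T\ge m^{1/d}$ and $T^d<m/2$.

Replace $l$ by $l_0(l+d^8)$, where $l_0\ge8$ is a large absolute integer. The hypothesis $l^dm\ge n$ persists, and now $l\ge\max(l_0,d^8)$. It suffices to find a progression of length $lT$ using $O(l)$ summands.

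Take $R=\lceil C_0\log(2l^d)\rceil$. Then $R=O(d\log l)=O(l^{1/8}\log l)$, so $21R\le\sqrt l$. Lemma 6.1 gives a lift of rank at most $R$ and cost $O(l)$.

We apply Lemma 6.2 twice, each time with $t=O(l)$. If the first alternative of Lemma 6.3 holds for either new lift, we are done. Suppose it holds for neither. Then each step, from rank $s$ to rank $s'$, has $s'\ge d+1$ and
$$t^{s'-1}\frac{(s')^dm}{2(21s')^{s'}}\le(4e)^sl^dm.$$
Rearranging,
$$\Big(\frac t{21l}\Big)^d\Big(\frac t{21s'}\Big)^{s'-d-1}\le42s(4e)^s\le500^s.\tag{6}$$

In the first step take $t=21l$. Then (6) gives $l^{(s'-d-1)/2}\le500^R=l^{O(d)}$. So the new rank is at most $C_1d$, for an absolute integer $C_1$.

In the second step $s\le C_1d$. Take $t=22\cdot500^{C_1}l$. The left side of (6) now exceeds $500^{C_1d}$, a contradiction. ∎

### 6.5. Proof of part (b)

If $d=1$ or $l>2^d$, then $d^8=O(l)$ and part (a) applies. Otherwise put $l'=100l$. Since $20l\le20\cdot2^d<100^{d-1}$, we have
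$$|20l'A|\le20l'n\le2000\,l^{d+1}|A|<(l')^d|A|.$$
Apply Corollary 4.3 with $l'$ and $D=d$. It gives a progression of length $100L$ in $hA$ for all $h\ge3400\,l\log L/\log l$. ∎

## 7. Distinct summands

**Theorem 7.1.** *For every $\epsilon>0$ there is $C_\epsilon$ with the following property. Assume the hypotheses of Theorem 3.3, and also $|A|\ge n^\epsilon$. Put $H=\min\{l+d^8,\ l\log L/\log l\}$. Then $h^*A$ contains a progression of length $L$ whenever $C_\epsilon H\le h\le|A|/2$.*

Since $f^*\le f$, it follows that Corollary 3.5 also holds for $f^*$.

The constant must depend on $\epsilon$. A Bose–Chowla set with distinct $2h$-fold sums has about $n^{1/2h}$ elements, and for such a set $h^*A$ contains no three-term progression.

We use the sunflower lemma [ER]: among more than $j!M^j$ sets of size $j$, there are $M$ whose pairwise intersections all coincide. Its use for progressions in subset sums goes back to Erdős and Sárközy [ES].

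**Proof of Theorem 7.1.** Put $m=|A|$ and $j=\lceil4/\epsilon\rceil$, so that $n\le m^{j/4}$. Implied constants may depend on $\epsilon$. Note that $H\ge l$, and that $m\ge C_\epsilon$ is large.

*Case 1: $l\ge m^{1/4}$.* Here $l^{d_0}m\ge n$ for $d_0=\min(d,j)$, so the dimension is bounded. We use [SV, Theorem 7.1]. It says that if $h\le m/2$ and $h^{d_0}m\ge C(d_0)n$, then $h^*A$ contains a proper generalized progression of some rank $1\le d'\le d_0$ and volume at least $c(d_0)h^{d'}m$. For large $C_\epsilon$ this applies. The longest edge has length $\Omega(hm^{1/d})$, which is at least $L$.

*Case 2: $l<m^{1/4}$.* Fix $A_0\subset A$ of size $\lfloor m/2\rfloor$, and put $M=\lceil\sqrt m\rceil$. Call a nonempty $i$-element subset of $A_0$ *popular* if its sum is shared by $M$ pairwise disjoint $i$-element subsets of $A_0$.

In a sunflower of $M$ sets of size $j$ with equal sums, the petals are popular. So at most $jn\cdot j!M^j=O(m^{3j/4})$ of the $j$-element subsets of $A_0$ have no popular subset. It follows that, for some $i\le j$, there are $\Omega(m^i)$ popular sets of size $i$. At most $m^{i-1}$ of them have any given sum. We can therefore choose a set $B\subset[jn]$ of their sums with $|B|=\lceil m/K\rceil$, where $K=O(1)$ is an integer.

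Apply Theorem 3.3 to $B$ with $l'=jKl$. We have $(l')^d|B|\ge jn$ and $l'|B|^{1/d}\ge L$. Thus $h'B$ contains a progression of length $L$ for some $h'=O(H)$.

Since $H\le m^{1/4}(1+\log_2m)$, we have $ih'<M$. So we can greedily choose disjoint representations for any $h'$ elements of $B$, with repetitions allowed. This shows that $h'B\subset(ih')^*A_0$. Finally $ih'\le h$ for large $C_\epsilon$. Adding $h-ih'$ fixed elements of $A\setminus A_0$ moves the progression into $h^*A$. ∎
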